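\documentclass[12pt]{amsart}

\usepackage{eucal,amsmath,amsthm,amsfonts,amssymb}
\usepackage{fullpage}

\newcommand\p{\partial}
\newcommand\tint{{\textstyle\int}}
\newcommand\half{\tfrac{1}{2}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand\R{{\mathbb{R}}}
\newcommand\CA{\mathcal A}
\newcommand\CB{\mathcal B}
\newcommand\CO{\mathcal O}
\newcommand\CP{\mathcal P}
\newcommand\CQ{\mathcal Q}
\newcommand\CW{\mathcal W}
\newcommand\CAhat{{\hat\CA}}
\newcommand\PP{{\mathbf P}}
\newcommand\QQ{{\mathbf Q}}
\newcommand\step[1]{\medskip\noindent\emph{Step #1.}\ }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{On the reducing transformations of deformed bihamiltonian
structures of hydrodynamic type}
\author{Claude}
\date{Autonomous unpublished manuscript}

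\begin{document}

\begin{abstract}
We compute the quasi-Miura transformation that trivializes a
deformation of the bihamiltonian structure of the dispersionless KdV
hierarchy, or of any semisimple bihamiltonian structure of
hydrodynamic type, to all orders and for arbitrary central invariants.
Up to a Miura transformation, it is given by one formula, built from
the asymptotic series for the zeros of the Airy function. We deduce
the exact order of its coefficients and of their poles. We also show
that the trivializing series of a non-trivial deformation always
diverges, and that for analytic data its optimal Gevrey order is one.
\end{abstract}

\maketitle

\section{Introduction}

The Korteweg-de Vries (KdV) equation is obtained from its
dispersionless limit by a formal change of the dependent variable, if
one allows division by the first derivative of the field \cite{BGI}. By
the Witten--Kontsevich theorem, the coefficients of this change of
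variable encode intersection numbers on the moduli spaces of curves.
B.\ Dubrovin and Y.\ Zhang \cite{DZ} made such \emph{quasi-Miura
transformations} the basis of their approach to the hierarchies of
topological field theory. A deformation that can be removed by one of
them is called quasi-trivial, and the transformation that removes it is
called a reducing transformation.

After calculations of P.\ Lorenzoni \cite{L}, A.\ Barakat \cite{B} and,
independently, S.-Q.\ Liu and Zhang \cite{LZ2} proved that the
infinitesimal deformations of the bihamiltonian structure of the
dispersionless KdV hierarchy are quasi-trivial in every degree above
one. Dubrovin, Liu and Zhang \cite{DLZ} proved quasi-triviality to all
orders for every semisimple structure, with at most $[3k/2]$
derivatives in the coefficient of $\epsilon^k$. The deformations are
classified by functions of one variable, the central invariants
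\cite{LZ1,DLZ,CKS}, and every choice of these occurs \cite{LZ3,CPS}.

These theorems do not say what the reducing transformation is. It is
known in special cases: for the hierarchies of semisimple Frobenius
manifolds, by the loop equation \cite{DZ} or Givental's formula
\cite{Gi}; for the KdV, intermediate long wave and discrete KdV
equations, in terms of Hodge integrals \cite{DY}; and for scalar
hierarchies with a tau-structure \cite{YZ}. To our knowledge no
formula was available for general central invariants, even with one
dependent variable.

In this paper we give such a formula. To a semisimple structure and
functions $c_1,\dots,c_N$ we attach a quasi-Miura transformation
$\Psi_c$, defined by the condition that $N$ explicit Laurent series
have no pole. The main theorem, Theorem~\ref{mainthm}, states that
every reducing transformation of every deformation with central
invariants $c_i$ is $\Psi_c^{-1}$ composed with a Miura transformation.
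We take the existence of a reducing transformation from \cite{DLZ}.

The formula gives quasi-triviality in a sharp form. If $c_i$ is not
identically zero, the $i$th component of the coefficient of
$\epsilon^{2g}$ in any reducing transformation involves exactly $3g$
derivatives, and has a pole of order exactly $4g-2$ along $u^i_x=0$.
Its leading terms are those of KdV. If $c_i$ vanishes identically,
there is no such pole. For analytic data, the coefficients of $\Psi_c$
grow at most like $C^g(2g)!$, and no representative of a non-trivial
Miura class does better. Upper bounds of this type were proved for
topological recursion, and so in the setting of Frobenius manifolds, by
Borot, Eynard and Giacchetto \cite{BEG}.

\smallskip
Section 2 studies the pencil when its parameter $\lambda$ is close to
an eigenvalue. There any deformation becomes the sum of a Virasoro
bracket and a constant bracket, so that one of its Casimirs is a WKB
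series. Treating $\lambda$ as a variable in the deformation complex is
an idea of \cite{LZ3,CPS}. The cohomology calculation is the
weight argument of Gelfand and Fuks \cite{F}, in the formalism of
Getzler \cite{G}.

Section 3 defines $\Psi_c$ and proves the main theorem. The
construction uses the classical reduction of a Schr\"odinger equation
to the Airy equation at a simple turning point \cite{O,AKT}. Section 4
derives the estimates. The proof of divergence is modelled on an
argument of P\'erez-Marco \cite{PM}.

\smallskip
We do not use the summation convention.

\section{Semisimple bihamiltonian structures and their Casimirs}

\subsection{Deformations and reducing transformations}

Let $U\subset\R^N$ be a ball on which the coordinates $u^1,\dots,u^N$
take distinct values, and write $\p_j=\p/\p u^j$. Let
\[
  \CA=C^\infty(U)[u^i_k\mid k\ge1],\qquad
  \CAhat=\CA[(u^1_1\cdots u^N_1)^{-1}],
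\]
with total derivative $\p$, also written as a subscript $x$. We set
$\deg u^i_k=k$, $\deg\p=1$ and $\deg\epsilon=-1$. The \emph{order} of
a density is the largest $k$ such that it depends on some $u^i_k$.

Let $(\CP,\CQ)$ be compatible Hamiltonian operators of hydrodynamic
type which are \emph{semisimple}, with canonical coordinates $u^i$.
This means that their contravariant metrics are $f^i\delta^{ij}$ and
$u^if^i\delta^{ij}$, where the $f^i$ vanish nowhere. The dispersionless
KdV structure $(\p,u\p+\half u_1)$ is the case $N=1$, $f=1$. Put
\[
  z_i=u^i-\lambda,\qquad \CP_\lambda=\CQ-\lambda\CP .
\]
The metric $g_\lambda=(z_if^i\delta^{ij})$ of $\CP_\lambda$ is flat
where it is nondegenerate. The flat coordinates of $\CP$, and those of
every $\CP_\lambda$, satisfy
\begin{equation}\label{tsarev}
  \p_j\p_kh=-\frac{\p_kf^j}{2f^j}\,\p_jh-\frac{\p_jf^k}{2f^k}\,\p_kh,
  \qquad j\ne k .
\end{equation}
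We fix flat coordinates $h^1,\dots,h^N$ of $\CP$.

A \emph{deformation} is a compatible pair of Hamiltonian operators
$\PP=\CP+O(\epsilon)$, $\QQ=\CQ+O(\epsilon)$ with coefficients in
$\CA[[\epsilon]]$, homogeneous of degree $1$. Write
$\PP_\lambda=\QQ-\lambda\PP$. A \emph{quasi-Miura transformation} is a
substitution
\begin{equation}\label{G}
  v^i=u^i+\sum_{k\ge1}\epsilon^kG^i_k,\qquad G^i_k\in\CAhat,\quad
  \deg G^i_k=k .
\end{equation}
It is a \emph{Miura transformation} if all $G^i_k$ lie in $\CA$. Both
classes are groups. We call \eqref{G} a \emph{reducing transformation}
if it carries $(\PP,\QQ)$ to $(\CP,\CQ)$.

In $\PP_\lambda$, set $u^j_k=0$ for $k\ge1$ and replace $\p$ by a
variable $\kappa$. The result is a matrix
$\kappa M(\lambda,\epsilon\kappa)$, and the roots of $\det M$ have the
form
\begin{equation}\label{central}
  \lambda=u^i+3c_if^i\epsilon^2\kappa^2+O(\epsilon^4) .
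\end{equation}
The $c_i$ are the \emph{central invariants}. They are unchanged by
Miura transformations. We use the following result.

\begin{theorem}[Dubrovin, Liu and Zhang \cite{DLZ}]\label{DLZ}
  Every deformation of $(\CP,\CQ)$ has a reducing transformation, and
  its central invariant $c_i$ depends only on $u^i$.
\end{theorem}

\subsection{Flat coordinates near an eigenvalue}

For the rest of Section 2, fix $i$ and write $z=z_i$. Let
\[
  \CO_i=C^\infty(U)[[z]]
\]
be the ring of formal functions along the hypersurface $\lambda=u^i$ of
$U\times\R$. Derivatives are taken at fixed $\lambda=u^i-z$, so that
$\p_jz=\delta_{ij}$ and $\p z=u^i_1$. A function of $\lambda$ defines
an element of $\CO_i$ by Taylor expansion.

\begin{lemma}\label{flat}
  There is a unique $q=z/f^i+O(z^2)$ in $\CO_i$ such that
  \begin{equation}\label{eikonal}
    \sum_jz_jf^j(\p_jq)^2=q .
  \end{equation}
  It converges if the $f^j$ are analytic. Near any point of $U$, it can
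  be completed by $y^1,\dots,y^{N-1}\in\CO_i$ to coordinates, at fixed
  $\lambda$, in which
  \[
    \CP_\lambda=(q\p+\half q_x)\oplus(\eta^{ab}\p)
  \]
  with $\eta$ constant and nondegenerate.
\end{lemma}
\begin{proof}
  For $m\ge2$, the coefficient of $z^m$ in \eqref{eikonal} expresses
  $2m-1$ times the $m$th coefficient of $q$ through the earlier ones.
  This gives existence and uniqueness.

  Substitute $u^i=\lambda+s^2$. The covariant metric of the pencil
  becomes
  \[
    \frac{4\,ds^2}{f^i}+\sum_{j\ne i}\frac{(du^j)^2}{z_jf^j} .
  \]
  This is smooth, nondegenerate and flat near $s=0$, and it is invariant
  under $s\mapsto-s$. Take normal coordinates $(t,y^a)$ at a point with
  $s=0$, for an orthonormal frame whose first vector is parallel to
  $\p_s$. They depend smoothly on $\lambda$, and are analytic if the
  $f^j$ are. The involution is linear in these coordinates, so $t$ is
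  odd in $s$ and the $y^a$ are even. Hence $\pm t^2/4$ and $y^a$ expand
  in powers of $z=s^2$. With the sign of $f^i$, the first satisfies
  \eqref{eikonal}, and so equals $q$. The form of $\CP_\lambda$
  follows.
\end{proof}

Let $p_i=\sqrt q$ be a formal square root. It is a flat coordinate of
$\CP_\lambda$, so it satisfies \eqref{tsarev} and
$\CP_\lambda\,\delta p_i=0$, where $\delta$ is the vector of
variational derivatives.

For $\CB=\CA$ or $\CAhat$, put
\[
  \CB_i^+=\CB\otimes_{C^\infty(U)}\CO_i,\qquad \CB_i=\CB_i^+[z^{-1}] .
\]
Elements of these rings involve only \emph{finitely many} monomials in
the jet variables, unlike those of the completion $\CAhat((z))$. We
call a Laurent series $b$, and also $bp_i$, \emph{regular} if $b$ has no
negative powers of $z$. For $b\in\CAhat$,
\begin{equation}\label{lead}
  \p(bz^mp_i)=(m+\half)\,u^i_1\,b\,z^{m-1}p_i+O(z^m)\,p_i .
\end{equation}
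Therefore $\p$ is bijective on $\CAhat((z))p_i$, and lowers the order of
vanishing in $z$ by exactly one. We define
\begin{equation}\label{S}
  S_i=\p^{-1}p_i=\frac{2z\,p_i}{3u^i_1}\,\bigl(1+O(z)\bigr) .
\end{equation}

\begin{lemma}\label{exact}
  If $C\in\CAhat_ip_i$ is homogeneous of positive degree and
  $\CP_\lambda\,\delta C=0$, then $C\in\p(\CAhat_ip_i)$.
\end{lemma}
\begin{proof}
  If $\delta C$ were nonzero, it would have some order $n\ge1$, since
  its degree is positive. The terms of $\CP_\lambda\delta C$ containing
  $u^j_{n+1}$ give $g_\lambda\,\p(\delta C)/\p u^j_n=0$ for all $j$, a
  contradiction. Thus $\delta C=0$, and the $i$th component of this
  equation says that $\p_iC\in\p(\CAhat_ip_i)$. The operator $\p_i$
  commutes with $\p$. It is bijective on $\CO_i[z^{-1}]p_i$, by the
  calculation in \eqref{lead}, and hence on $\CAhat_ip_i$.
\end{proof}

\subsection{The normal form}

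Put $\hbar_i^2=12\,c_i(\lambda)\epsilon^2$. We write $\hbar$ for
$\hbar_i$ when $i$ is fixed; note that $\p\hbar^2=0$. Let
\[
  L_W=W\p+\half W_x+\tfrac14\hbar^2\p^3
\]
be the Virasoro Hamiltonian operator.

\begin{proposition}\label{normal}
  Near any point of $U$ there are variables
  $(W,Y^a)=(q,y^a)+O(\epsilon)$ in $\CA_i^+[[\epsilon]]$, homogeneous of
  degree $0$, in which $\PP_\lambda=L_W\oplus(\eta^{ab}\p)$.
\end{proposition}
\begin{proof}
  After shrinking $U$, we have $\CO_i=C^\infty(J\times V)[[q]]$, where
  $\lambda$ ranges over an interval $J$ and $y$ over a box $V$. Let
  $\Lambda$ be the algebra of differential polynomials over $\CO_i$ in
  $q$, $y^a$ and dual odd variables $\theta$, $\vartheta_a$; subscripts
  $k$ denote total derivatives. Functional multi-vectors form the space
  $\Lambda/\p\Lambda$. Up to sign, the Schouten bracket with
  $\CP_\lambda$ is induced by the odd derivation $d$ that commutes with
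  $\p$ and satisfies
  \[
    dq=q\theta_1+\half q_1\theta,\qquad d\theta=\half\theta\theta_1,\qquad
    dy^a=\sum_b\eta^{ab}\vartheta_{b,1},\qquad d\vartheta_a=0 .
  \]
  The graded commutator of $d$ with $\p/\p\theta_1$ multiplies $q_k$ by
  $(k+2)/2$ and $\theta_k$ by $(k-1)/2$, and kills the other variables.
  So $(\Lambda,d)$ has the same cohomology as the kernel of this
  commutator. The kernel is the tensor product of two complexes. The
  first is spanned by $1$, $\theta_1$, $\theta\theta_2$ and
  $\theta\theta_1\theta_2$, with $d\theta_1=\half\theta\theta_2$. The
  second is the de Rham complex in the variables $y^a_k$, $k\ge0$, with
  parameters $\lambda$ and $\vartheta_{a,0}$. Hence
  \[
    H(\Lambda,d)=C^\infty(J)[\vartheta_{a,0}]\otimes
    \langle1,\theta\theta_1\theta_2\rangle .
  \]

  Let $\tint B\,dx$ be a closed bi-vector of degree $n\ge2$. Then
  $dB=\p B'$, and $dB'=0$ because $\p$ is injective in positive degree.
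  We have $d(\theta_1\theta_2)=\half\p(\theta\theta_1\theta_2)$. So if
  $n=3$ we subtract from $B$ a term $c(\lambda)\theta_1\theta_2$, and in
  all cases we may assume that $B'=dB''$. Then $B-\p B''$ is closed, and
  therefore exact. Thus every closed bi-vector of degree at least $2$ is
  exact, up to a multiple $c(\lambda)\p^3$ in degree $3$.

  Adding $3c(\lambda)\epsilon^2\p^3$ to the first block of
  $\CP_\lambda$ gives a Hamiltonian operator. If $\PP_\lambda$ agrees
  with it modulo $\epsilon^k$, their difference in order $k$ is closed
  of degree $k+1$. Choosing $c$ at $k=2$, we remove these differences in
  turn by Miura transformations with coefficients in $\CO_i$.

  Each change of variables multiplies $\det M$ by a unit of
  $\CO_i[[\epsilon\kappa]]$. So $\det M$ is a unit times
  $q+3c(\lambda)\epsilon^2\kappa^2$, and \eqref{central} gives $c=c_i$.
\end{proof}

\subsection{The singular Casimir}

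Define
\[
  \CW(P)=P^2+\hbar^2\Bigl(\frac{P_{xx}}{2P}-\frac{3P_x^2}{4P^2}\Bigr) .
\]
For $W=q+O(\epsilon)$ in $\CB_i[[\epsilon]]$, the equation $\CW(P)=W$
has a unique solution $P[W]=p_i+O(\epsilon)$ in
$\CB_ip_i[[\epsilon]]$. This is the WKB series of $\hbar^2\p^2+W$.
Direct differentiation shows that variations $\dot P$ and $\dot W$ are
related by
\begin{gather}
  \frac{\dot W}{2P}=\dot P+\frac{\hbar^2}{4}\,
  \p\bigl(P^{-1}\p(\dot P/P)\bigr), \label{var1}\\
  \dot P=\p(sP)\ \Longrightarrow\ \dot W=2L_Ws . \label{var2}
\end{gather}

\begin{proposition}\label{casimir}
  Let $v$ be given by a reducing transformation \eqref{G}. Near any
  point of $U$ there is $W=q+O(\epsilon)$ in $\CA_i^+[[\epsilon]]$ such
  that
  \[
    p_i(v)-P[W]\in\p(\CAhat_ip_i)[[\epsilon]] .
  \]
  Here $p_i(v)$ is expanded about $u$ by Taylor's formula, at fixed
  $\lambda$.
\end{proposition}
\begin{proof}
  Take $W$ from Proposition~\ref{normal}. By \eqref{var1}, the
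  variational derivative of $P[W]$ with respect to $W$ is $1/(2P)$. By
  \eqref{var2} with $s=1/P$, it is killed by $L_W$. So $P[W]$ is the
  density of a Casimir of $\PP_\lambda$. So is $p_i(v)$, because
  $\PP_\lambda$ becomes $\CP_\lambda$ in the variables $v$.

  Write the difference as $\sum_{k\ge1}\epsilon^kC_k$, with
  $\deg C_k=k$. If $C_1,\dots,C_{k-1}$ are total derivatives, then
  $\CP_\lambda\delta C_k=0$, and Lemma~\ref{exact} applies.
\end{proof}

\section{The formula for the reducing transformation}

\subsection{The Airy series}

Let $\{\cdot,\cdot\}$ denote the Schwarzian derivative. The equation
\begin{equation}\label{Tode}
  T\,\Bigl(\frac{dT}{dS}\Bigr)^2+\frac{\hbar^2}{2}\{T,S\}=1
\end{equation}
has a unique solution of the form
\[
  T(S)=t^{2/3}\sum_{g\ge0}T_g\Bigl(\frac\hbar t\Bigr)^{2g}
  =t^{2/3}\Bigl(1+\frac5{48}\frac{\hbar^2}{t^2}
  -\frac5{36}\frac{\hbar^4}{t^4}+\cdots\Bigr),\qquad t=\tfrac32S ,
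\]
since $T_g$ enters the coefficient of $\hbar^{2g}$ with the factor
$3-6g$. For $\hbar=1$ and $t=\frac38\pi(4n-1)$, the series $-T$ is the
asymptotic expansion of the $n$th zero of the Airy function \cite{O}.
Since $\CW(S_x)=S_x^2+\half\hbar^2\{S,x\}$, the chain rule for the
Schwarzian derivative and \eqref{Tode} give
\begin{equation}\label{chain}
  \CW(S_x)=\xi\,\xi_x^2+\half\hbar^2\{\xi,x\},\qquad \xi=T(S) .
\end{equation}

\subsection{The transformation $\Psi_c$}

By a \emph{pure operator} we mean a finite sum
$D=\sum_{j}\sum_{k\ge1}d_{j,k}\p_j^k$ with $d_{j,k}\in\CAhat$. Let
$\CAhat_ip_i/\CAhat_i^+p_i$ be the space of \emph{polar parts} at
$z_i=0$.

\begin{lemma}\label{polar}
  A pure operator $D$ is determined by the polar parts of
  $Dp_1,\dots,Dp_N$, and these may be prescribed arbitrarily. The
  coefficient $d_{i,k}$ is a $C^\infty(U)$-linear combination of the
  coefficients of $z_i^{-m}p_i$, $m\ge k$, in $Dp_i$.
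\end{lemma}
\begin{proof}
  The series $\p_j^kp_i$ is regular for $j\ne i$, while
  $\p_i^kp_i=k!\binom{1/2}{k}z_i^{-k}(1+O(z_i))\,p_i$.
\end{proof}

In this subsection we call the dependent variables $v^i$, and fix
arbitrary smooth functions $c_i(v^i)$. Consider a series of pure
operators
\[
  \sigma=\sum_{g\ge1}\epsilon^{2g}\sigma_g=\sum_j\sum_{k\ge1}a_{j,k}\p_j^k ,
\]
and form, with $\hbar_i^2=12c_i(\lambda)\epsilon^2$,
\begin{equation}\label{xi}
  \xi_i=T\bigl(S_i+\sigma(p_i)\bigr) .
\end{equation}
Explicitly, $\xi_i=(\frac32S_i)^{2/3}\,\Xi_i$, where
\begin{equation}\label{Xi}
  \Xi_i=\sum_{g\ge0}T_g\Bigl(\frac{2\hbar_i}{3S_i}\Bigr)^{2g}
  \Bigl(1+\frac{\sigma(p_i)}{S_i}\Bigr)^{2/3-2g}
  \in\CAhat((z_i))[[\epsilon^2]] .
\end{equation}
By \eqref{S}, the factor $(\frac32S_i)^{2/3}$ is $z_i$ times an
invertible regular series, once the real cube root of $f^i(v^i_1)^2$ is
adjoined to $\CAhat$.

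\begin{proposition}\label{sigma}
  There is a unique $\sigma$ for which $\xi_1,\dots,\xi_N$ are regular.
  It is homogeneous of degree $-1$.
\end{proposition}
\begin{proof}
  The condition is that $S_i\Xi_i$ is regular for every $i$. The
  coefficient of $\epsilon^{2g}$ in $S_i\Xi_i$ is
  $\frac23\sigma_g(p_i)$ plus an expression in
  $\sigma_1,\dots,\sigma_{g-1}$. So Lemma~\ref{polar} determines
  $\sigma_g$. Homogeneity follows from $\deg S_i=\deg\epsilon=-1$.
\end{proof}

We define the quasi-Miura transformation $w=\Psi_c(v)$ by
\begin{equation}\label{Psi}
  h^\alpha(w)=h^\alpha(v)+\p\bigl(\sigma(h^\alpha)\bigr),
  \qquad1\le\alpha\le N .
\end{equation}
It does not depend on the choice of the flat coordinates $h^\alpha$.

For example, in the dispersionless KdV case we have $p=\sqrt z$ with
$z=v-\lambda$, and
\[
  S=\frac{2z^{3/2}}{3v_1}+\frac{4v_2z^{5/2}}{15v_1^3}+\cdots,\qquad
  w=v+\p a_{1,1} .
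\]
The first condition says that $\sigma_1(p)+\frac56c(\lambda)/S$ is
regular. It gives
\[
  w=v+\epsilon^2\,\p\Bigl(c(v)\frac{v_2}{v_1}+\frac52c'(v)\,v_1\Bigr)
  +O(\epsilon^4) .
\]

We can now state the main theorem.

\begin{theorem}\label{mainthm}
  Let $(\PP,\QQ)$ be a deformation of a semisimple bihamiltonian
  structure of hydrodynamic type, with central invariants
  $c_1,\dots,c_N$. If $u\mapsto v$ is any reducing transformation, then
  $u\mapsto\Psi_c(v)$ is a Miura transformation.
\end{theorem}

Carlet, Posthuma and Shadrin \cite{CPS} proved that any smooth
functions $c_i(u^i)$ are the central invariants of some deformation.
Their theorem and ours give an explicit list of the deformations.

\begin{corollary}
  For all smooth functions $c_i(u^i)$, the image of $(\CP,\CQ)$ under
  $\Psi_c$ has coefficients in $\CA[[\epsilon]]$ and central invariants
  $c_i$. Every deformation is Miura equivalent to exactly one of these
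  images.
\end{corollary}

\subsection{The proof of Theorem \ref{mainthm}}

The statement is local on $U$, so we may assume that
Proposition~\ref{casimir} holds on $U$ for all $i$.

\step{1}
For a solution $h$ of \eqref{tsarev}, put
\[
  \tilde h=h(v)+\p\bigl(\sigma(h)\bigr),
\]
where $\sigma(h)$ is evaluated at $v$, and substitute \eqref{G}. Taylor's
formula expresses $\tilde h-h(u)$ through derivatives of $h$ of positive
order. The mixed derivatives are eliminated by \eqref{tsarev}. Thus
\begin{equation}\label{D}
  \tilde h=h(u)+\sum_{k\ge1}\epsilon^kD_kh(u)
\end{equation}
with pure operators $D_k$ that \emph{do not depend on $h$}. Formula
\eqref{D} applies both to $h=p_i$ and to $h=h^\alpha$. In the second
case $\tilde h=h^\alpha(\Psi_c(v))$. So it suffices to prove that every
$D_k$ has coefficients in $\CA$.

\step{2}
Let $\widetilde W_i=\CW(\tilde p_i)\in\CAhat_i[[\epsilon]]$, so that
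$\tilde p_i=P[\widetilde W_i]$. Since
$\tilde p_i=\p(S_i+\sigma(p_i))$, formula \eqref{chain} gives
\[
  \widetilde W_i=\xi_i(\p\xi_i)^2+\half\hbar_i^2\{\xi_i,x\} .
\]
The series $\xi_i$ is regular. So is $1/\p\xi_i$, because the value of
$\p\xi_i$ at $\epsilon=z_i=0$ is $v^i_1(f^i(v^i_1)^2)^{-1/3}$. The
substitution \eqref{G} preserves regularity. Hence
\[
  \widetilde W_i\in\CAhat_i^+[[\epsilon]] .
\]

\step{3}
We prove by induction on $k\ge1$ that there are
$W_i\in\CA_i^+[[\epsilon]]$ with
\begin{equation}\label{hyp}
  W_i\equiv\widetilde W_i\pmod{\epsilon^k},\qquad
  \tilde p_i-P[W_i]\in\p(\CAhat_ip_i)[[\epsilon]],\qquad1\le i\le N .
\end{equation}
For $k=1$ this is Proposition~\ref{casimir}. Assume \eqref{hyp} for
some $k$, and let $\Delta_i\in\CAhat_i^+$ be the coefficient of
$\epsilon^k$ in $\widetilde W_i-W_i$. Then
\[
  \tilde p_i-P[W_i]=\epsilon^k\frac{\Delta_i}{2p_i}+O(\epsilon^{k+1}),
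  \qquad\text{and}\qquad \frac{\Delta_i}{2p_i}=\p(s_ip_i)
\]
for some $s_i\in\CAhat_i$. By \eqref{lead}, $s_i$ is regular. Since
$P[W_i]$ has coefficients in $\CA_ip_i$, formula \eqref{D} gives
\begin{equation}\label{key}
  D_kp_i-\p(s_ip_i)\in\CA_ip_i,\qquad1\le i\le N .
\end{equation}

\step{4}
We show that the $s_i$ lie in $\CA_i^+$. Suppose that some $s_i$
contains a negative power of $u^l_1$. Each $s_i$ involves finitely many
monomials, so there is a largest $n\ge1$ such that $(u^l_1)^{-n}$
occurs in one of them. Let $s_i^\circ$ be its coefficient in $s_i$, and
let $D^\circ$ be the coefficient of $(u^l_1)^{-n-1}$ in $D_k$. The
coefficient of $(u^l_1)^{-n-1}$ in \eqref{key} gives
\[
  D^\circ p_i=-n\,u^l_2\,s_i^\circ\,p_i,\qquad1\le i\le N .
\]
The right-hand sides are regular, so $D^\circ=0$ by Lemma~\ref{polar}.
Then every $s_i^\circ$ vanishes, a contradiction.

It now follows from \eqref{key} that $D_kp_i\in\CA_ip_i$ for all $i$.
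By Lemma~\ref{polar}, $D_k$ has coefficients in $\CA$.

\step{5}
It remains to advance the induction. Let
\[
  P(\tau)=\exp(\tau\epsilon^k\,\p\circ s_i)\,P[W_i],\qquad
  W(\tau)=\CW(P(\tau)) .
\]
By \eqref{var2}, $dW/d\tau=2\epsilon^kL_Ws_i$. This equation is affine
in $W$ with coefficients in $\CA_i^+[[\epsilon]]$, so
$W(1)\in\CA_i^+[[\epsilon]]$. The series $P(1)$ differs from $P[W_i]$ by
a total derivative, and
\[
  P(1)\equiv P[W_i]+\epsilon^k\p(s_ip_i)\equiv\tilde p_i
  \pmod{\epsilon^{k+1}} .
\]
So $W(1)$ satisfies \eqref{hyp} for $k+1$. This completes the proof of
Theorem~\ref{mainthm}.

\section{The singularities and growth of the reducing transformation}

\subsection{The order and the poles}

Give $u^j_k$, $k\ge1$, the \emph{weight} $k-1$, and give functions on
$U$ weight $0$. We recall some facts about the KdV transformation
\[
  K\colon\ w=v+\sum_{g\ge1}\epsilon^{2g}K_g(v),\qquad
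  K_1=\tfrac1{24}\p^2\log v_1 ,
\]
from \cite{DZ} and \cite[Theorem 1.1]{DY}. It takes solutions of
$v_t=vv_1$ to solutions of $w_t=ww_1+\frac1{12}\epsilon^2w_3$. Its
inverse
\[
  v=w+\sum_{g\ge1}\epsilon^{2g}K^-_g(w)
\]
is a reducing transformation for
$(\p,\,w\p+\half w_1+\frac18\epsilon^2\p^3)$, whose central invariant is
$1/24$. The coefficient $K_g$ lies in
$\mathbb Q[v_1^{\pm1},v_2,v_3,\dots]$ and is homogeneous of weight
$3g-1$. Its term linear in $v_2,v_3,\dots$ is $v_{3g}/(24^gg!\,v_1^g)$.

\begin{theorem}\label{sharp}
  Let $v=u+\sum_k\epsilon^kG_k$ be a reducing transformation of a
  deformation with central invariants $c_i$, and let
  $u=v+\sum_k\epsilon^kF_k$ be its inverse.
  \begin{enumerate}
  \item The terms of $F_k$ and $G_k$ have weight at most $3k/2-1$. Their
    poles along each hypersurface $u^i_1=0$ have order at most $2k-2$.
  \item The terms of weight $3g-1$ in $F^i_{2g}$ and $G^i_{2g}$ are
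    \[
      (24c_if^i)^gK_g(v^i)\qquad\text{and}\qquad(24c_if^i)^gK^-_g(u^i).
    \]
  \item If $c_i\equiv0$, no $F_k$ or $G_k$ has a pole along $u^i_1=0$.
    Otherwise, for every $g\ge1$, both $F^i_{2g}$ and $G^i_{2g}$ have
    order exactly $3g$, and $G^i_{2g}$ has a pole of order exactly
    $4g-2$ along $u^i_1=0$.
  \end{enumerate}
\end{theorem}

We do not determine whether the pole of $F^i_{2g}$ also has order
exactly $4g-2$ for every $g$. By (2), this is a question about $K_g$
alone.

\begin{proof}
  \step{1}
  Choose $\omega_1,\dots,\omega_N\in\{1,2\}$, and let
  $\omega=\max_j\omega_j$. Define $\nu$ on generators by
  \[
    \nu(v^j_k)=k-\omega_j\quad(k\ge1),\qquad\nu(z_j)=-\omega_j,\qquad
    \nu(\epsilon)=-1-\omega/2,
  \]
  with $\nu=0$ on functions on $U$. Extend it additively to monomials,
  and let $\nu$ of a series be the supremum over its terms. Here $p_j$
  is expanded in half-integer powers of $z_j$. The operator $\p$ raises
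  $\nu$ by at most $1$. Solving $\p S_j=p_j$ by \eqref{lead} shows that
  no term of $S_j$ has larger $\nu$ than its leading term. Hence
  \[
    \nu(S_j^{\pm1})\le\mp(1+\omega_j/2),\qquad
    \nu(\hbar_j^2/S_j^2)\le\omega_j-\omega\le0 .
  \]
  We claim that
  \begin{equation}\label{nua}
    \nu(a_{j,k})\le-1-\omega-(k-1)\omega_j .
  \end{equation}
  Assume this below order $\epsilon^{2g}$. In those orders, it gives
  \begin{equation}\label{cross}
    \nu(a_{j,k}\p_j^kp_j/S_j)\le\omega_j-\omega,\qquad
    \nu(a_{l,k}\p_l^kp_j/S_j)\le-\omega\quad(l\ne j).
  \end{equation}
  By \eqref{Xi}, the terms of order $\epsilon^{2g}$ in $\Xi_j$ that do
  not involve $\sigma_g$ then have $\nu\le\omega_j-\omega$. So the polar
  part of $\epsilon^{2g}\sigma_g(p_j)$ has
  $\nu\le\omega_j/2-\omega-1$. Lemma~\ref{polar} now gives \eqref{nua}
  in order $\epsilon^{2g}$.

  \step{2}
  Consider the transformations $v^j\mapsto v^j+b^j$ with
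  $\nu(b^j)\le-\omega$ for all $j$. For these,
  $\nu(\p^kb^j)\le\nu(v^j_k)$, so substitution does not raise $\nu$, and
  they form a group. By \eqref{nua} and \eqref{Psi}, this group contains
  $\Psi_c$. It also contains the Miura transformations, because a term
  of order $\epsilon^k$ in one of them has
  $\nu\le-1-k\omega/2\le-\omega$. By Theorem~\ref{mainthm},
  \[
    \nu(F_k),\ \nu(G_k)\le k(1+\omega/2)-\omega .
  \]
  If all $\omega_j=1$, then $\nu$ is the weight. If $\omega_i=2$ and the
  other $\omega_j$ are $1$, then $\nu$ of a monomial is at least the
  order of its pole along $v^i_1=0$. This proves (1).

  \step{3}
  Take all $\omega_j=1$, and retain only the terms for which the
  estimates above are equalities. The effect is that $\p$ treats
  functions on $U$ as constants, that $p_j^2$ and $c_j(\lambda)$ become
  $z_j/f^j$ and $c_j(v^j)$, and that the terms with $l\ne j$ in
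  \eqref{cross} drop out. The conditions of Proposition~\ref{sigma} then
  separate into $N$ scalar conditions with constant $f$ and $c$. These
  constants enter \eqref{Xi}, as an equation for the $a_{j,k}$, only
  through the product $cf\epsilon^2$.

  So the leading part of the $i$th component of $\Psi_c$ is obtained by
  $\epsilon^2\mapsto24c_if^i\epsilon^2$ from the transformation $\Psi^0$
  belonging to $N=1$, $f=1$, $c=1/24$. Taking leading parts is
  compatible with composition, and the leading part of a Miura
  transformation is the identity. This proves (2) with $\Psi^0$ in place
  of $K$. Applying it to the KdV structure itself shows that
  $\Psi^0=K$.

  \step{4}
  Suppose that $c_i\equiv0$. In the proof of Proposition~\ref{sigma},
  replace the $i$th condition by
  \[
    S_i+\sigma(p_i)=\exp(s\p)S_i,\qquad\text{that is,}\qquad
    \sigma(p_i)=sp_i+\half s\p(sp_i)+\cdots,
  \]
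  where $s=O(\epsilon^2)$ is an additional regular unknown. This implies
  the original condition, since $\hbar_i=0$ and so
  $\xi_i=\exp(s\p)(\frac32S_i)^{2/3}$. In each order, the polar parts of
  the $N$ conditions determine $\sigma_g$, and then the regular part of
  the $i$th determines $s$. No division by $v^i_1$ occurs. So $\Psi_c$
  has no pole along $v^i_1=0$, and the same holds for $F_k$ and $G_k$.

  Suppose now that $c_i\not\equiv0$. By (1), the order of $F_{2g}$ and
  $G_{2g}$ is at most $3g$. The linearization of $K$ at a linear
  function $v$ is $\exp(\epsilon^2\p^3/24v_1)$. So $K^-_g$, like $K_g$,
  contains the derivative of order $3g$, and by (2) the bound is
  attained. The statement about the pole follows from (1), (2) and the
  next lemma.
\end{proof}

\begin{lemma}
  For all $g\ge1$, the coefficient of $w_2^{3g-1}/w_1^{4g-2}$ in $K^-_g$
  is positive.
\end{lemma}
\begin{proof}
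  Here $\hbar^2=\epsilon^2/2$. The monomial in question is the only one
  of $K^-_g$ that survives at $w=x^2$. So we must show that
  $\beta_g>0$, where
  \[
    v=K^{-1}(x^2)=x^2\Bigl(1+\sum_{g\ge1}\beta_g\hbar^{2g}x^{-4g}\Bigr).
  \]
  We first prove that the inverse function is
  \begin{equation}\label{weber}
    x=\frac{\hbar\p_v}{\sin\hbar\p_v}\,\sqrt v .
  \end{equation}

  For $\Psi^0=K$, the series $\tilde p=\sqrt z+\p(\sigma(\sqrt z))$
  satisfies $\CW(\tilde p)=z+\p a_{1,1}+O(z^{-1})$, where in each order
  of $\epsilon$ the remainder is a polynomial in $z^{-1}$. Since
  $\CW(\tilde p)$ is regular, it equals $z+\p a_{1,1}=w-\lambda$. Thus
  $P[w-\lambda]=\sqrt{v-\lambda}+\p(\sigma(\sqrt z))$. Differentiate in
  $\lambda$ and use \eqref{var1}. We find that
  \[
    1/P[w-\lambda]-(v-\lambda)^{-1/2}
  \]
  is the total derivative of a sum of terms $b\,(w-\lambda)^{-k-1/2}$,
  finite in each order, where $b\in\mathbb Q[w_1^{\pm1},w_2,\dots]$ has
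  odd degree.

  Apply the formal Laplace transformation
  \[
    (w-\lambda)^{-k-1/2}\longmapsto
    \frac{\Gamma(1/2)}{\Gamma(k+1/2)}\,(-t)^ke^{tw},
  \]
  which commutes with $\p$ and takes $(v-\lambda)^{-1/2}$ to $e^{tv}$.
  Up to a constant, $1/P[w-\lambda]$ is the expansion of the diagonal of
  the resolvent of $\hbar^2\p^2+w$ \cite{GD}. Its image is therefore the
  diagonal $E_t$ of the heat kernel, normalized to begin with $e^{tw}$.
  For $w=x^2$, Mehler's formula gives
  \[
    E_t=\Bigl(\frac{2\hbar t}{\sin2\hbar t}\Bigr)^{1/2}
    \exp\Bigl(\frac{x^2\tan\hbar t}{\hbar}\Bigr).
  \]
  The difference $E_t-e^{tv(x)}$ is the derivative of a series whose
  terms are odd powers of $x$ times $e^{tx^2}$. For $t<0$, such
  derivatives are killed by the Hadamard finite part of
  $\int_0^\infty dx$. Hence, taking finite parts order by order in
  $\hbar$,
  \[
    \int_0^\infty e^{tv}\,\frac{dx}{dv}\,dv=\int_0^\infty E_t\,dx
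    =\frac{\hbar t}{\sin\hbar t}\int_0^\infty e^{tv}\,d\sqrt v .
  \]
  Writing $x=\sum_gx_g\hbar^{2g}\p_v^{2g}\sqrt v$ and integrating by
  parts gives \eqref{weber}.

  Expanding \eqref{weber}, we have
  $x=\sqrt v\,(1-B(\hbar^2/v^2))$, where
  \[
    B(r)=\sum_{m\ge1}b_mr^m,\qquad
    b_m=\frac{2\mu_m(4m-3)!!}{(2\pi)^{2m}},\qquad
    \mu_m=1-2^{-2m}+3^{-2m}-\cdots .
  \]
  Lagrange inversion gives
  \begin{equation}\label{lagrange}
    (2g-1)\beta_g=-[r^g](1-B)^{4g-2}
    =\sum_{j\ge1}(-1)^{j-1}\binom{4g-2}{j}[r^g]B^j .
  \end{equation}
  The $\mu_m$ are positive, increasing and less than $1$. Also
  $(4j-3)!!\,(4m-4j-3)!!\le(4m-7)!!$ for $0<j<m$. Therefore
  \[
    m\,[r^m]B^2\le\frac{2m(m-1)}{(4m-3)(4m-5)}\,b_m\le\half b_m .
  \]
  Since $(B^{j+1})'=\frac{j+1}2B^{j-1}(B^2)'$, it follows that
  $g\,[r^g]B^{j+1}\le\frac{j+1}4[r^g]B^j$. So each term of the
  alternating sum \eqref{lagrange} is, in absolute value, at most
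  $(4g-3)/4g$ times the previous one. The first term is positive, and
  hence so is the sum.
\end{proof}

\subsection{The growth of the coefficients}

Let $v(x)$ be a germ at $x=0$ of a curve in $U$, with $v^j_1(0)\ne0$ for
all $j$. Write $F[v]$ for the value of a density $F$ along it. For
$s\in\R$, consider the reparametrization
\[
  \chi_s(x)=\frac{\sqrt{1+2sx}-1}{s}=x-\half sx^2+\cdots .
\]

\begin{theorem}\label{gevrey}
  \begin{enumerate}
  \item Suppose that the $f^j$, the $c_j$ and the germ $v$ are analytic,
    and write $\Psi_c(v)=v+\sum_g\epsilon^{2g}F_{2g}$. There is $C>0$
    such that, for $x$ near $0$ and all $g\ge1$,
    \[
      |F_{2g}[v](x)|\le C^g(2g)! .
    \]
  \item Let $u=v+\sum_k\epsilon^kF_k$ be the inverse of any reducing
    transformation of any deformation. If $c_i(v^i(0))\ne0$, then for
    almost every $s\in\R$,
    \[
      \limsup_{g\to\infty}
      \Bigl(\frac{|F^i_{2g}[v\circ\chi_s](0)|}{(2g)!}\Bigr)^{1/g}>0 .
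    \]
  \end{enumerate}
\end{theorem}

If all $c_i$ vanish, then $\Psi_c$ is the identity and the deformation
is trivial. So by (2), the series $u=v+\sum\epsilon^kF_k$ of a
non-trivial deformation is never convergent. The upper bound (1)
cannot hold for every representative of a Miura class, since the
coefficients of a Miura transformation may grow arbitrarily fast.

We use a standard implicit function theorem for Gevrey series.

\begin{lemma}\label{ift}
  Let $\Phi_k$, $k\ge0$, be holomorphic maps from a ball about $0$ in a
  complex Banach space to a Banach space, with
  $\|\Phi_k\|\le C^{k+1}k!$. Suppose that $\Phi_0(0)=0$ and that
  $d\Phi_0(0)$ is invertible. Then the formal solution
  $a=\sum_{k\ge1}\epsilon^ka_k$ of $\sum_k\epsilon^k\Phi_k(a)=0$
  satisfies $\|a_k\|\le C_1^kk!$. The constant $C_1$ depends only on
  $C$, the radius of the ball and $\|d\Phi_0(0)^{-1}\|$.
\end{lemma}
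\begin{proof}
  By Cauchy's inequalities, the equation can be written as
  $a=\sum'\epsilon^k\Phi_{k,n}(a,\dots,a)$. Here the sum omits
  $(k,n)=(0,0)$ and $(0,1)$, and $\Phi_{k,n}$ is $n$-linear of norm at
  most $C_2^{k+n}k!$. Since $k!\,k_1!\cdots k_n!\le(k+k_1+\dots+k_n)!$,
  the numbers $\|a_k\|/k!$ are bounded by the coefficients of the
  solution $\alpha(\epsilon)$ of
  $\alpha=\sum'(C_2\epsilon)^k(C_2\alpha)^n$ with $\alpha(0)=0$. This
  solution is analytic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gevrey}]
  \step{1}
  We show that $|T_g|\le C^g(2g)!$. The inverse series $\Theta$ of $T$
  satisfies $\Theta_\xi^2+\half\hbar^2\{\Theta,\xi\}=\xi$. So
  $\psi_\pm=\Theta_\xi^{-1/2}\exp(\pm\sqrt{-1}\,\Theta/\hbar)$ are the
  formal solutions of $\hbar^2\psi_{\xi\xi}+\xi\psi=0$. After removal of
  the exponential factor, their coefficients are
  $\Gamma(3k+\half)/(54^kk!\,\Gamma(k+\half))$, up to a geometric
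  factor \cite{O}. These are at most $k!$. Apply Lemma~\ref{ift} first to
  the logarithm of $\psi_+/\psi_-$, which gives $\Theta$, and then to
  the equation $\frac32\Theta(1+a)=1$, which gives $T$.

  \step{2}
  Let $x$ range over a small complex disc; all constants below are
  uniform in $x$. By Lemma~\ref{flat}, there are $M,\rho>0$ such that
  $p_i=\sum_me_{i,m}z_i^{m+1/2}$, with $e_{i,0}\ne0$ and
  \[
    |\p_j^le_{i,m}|\le M\,l!\,\rho^{-l-m},\qquad
    |\p_j^lh^\alpha|\le M\,l!\,\rho^{-l}
  \]
  at $v(x)$. The series $S_i$ is the integral of $p_i\,dx$ from the
  point where $v^i=\lambda$. So $z_i^{-3/2}S_i$ is a convergent power
  series with nonzero constant term.

  Put $\gamma_k=|\binom{1/2}{k}|$. Then $\gamma_{k-1}\le4\gamma_k$.
  Hence $\gamma_k\ge4^{-k}$ and, by Vandermonde's identity,
  \[
    \Bigl|\binom{m+1/2}{k-l}\Bigr|\le5^m4^l\gamma_k .
  \]
  For small $r>0$, give Laurent series the Banach algebra norm
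  $\|\sum b_nz^n\|=\sum|b_n|r^n$. Let $X$ be the space of sequences
  $a=(a_{j,k})$ with norm $\sum|a_{j,k}|\,k!\,\gamma_kr^{-k}$. Leibniz's
  rule and the bounds above give
  \[
    \Bigl\|z_i^{-1/2}\p_j^kp_i
    -\delta_{ij}\,e_{i,0}\,k!\tbinom{1/2}{k}z_i^{-k}\Bigr\|
    \le M'r\cdot k!\,\gamma_kr^{-k},
  \]
  with $M'$ independent of $k$ and $r$. Let $\pi$ be the projection onto
  the negative powers. For $r$ small, the map
  $a\mapsto(z_i^{-1/2}\sigma(p_i))_i$ is thus bounded on $X$, and its
  composition with $\pi$ is an isomorphism onto the space of $N$-tuples
  of series in negative powers.

  The equations defining $\sigma$ are $\pi(z_i^{-1/2}S_i\Xi_i)=0$. By
  \eqref{Xi} and Step 1, they satisfy the hypotheses of Lemma~\ref{ift}
  on a ball in $X$ on which $\|\sigma(p_i)/S_i\|\le\half$. Hence
  $\|\sigma_g\|_X\le C^g(2g)!$. If $4r\le\rho$, then
  $|\sigma_g(h^\alpha)|\le M\|\sigma_g\|_X$. Cauchy's inequality gives a
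  bound of the same form for $\p(\sigma_g(h^\alpha))$ on a smaller disc.
  Lemma~\ref{ift}, applied to \eqref{Psi}, now proves (1).

  \step{3}
  Write $K(\sqrt{2x})=y(x)=\sum_{g\ge0}y_g\epsilon^{2g}(2x)^{(1-5g)/2}$.
  The function $t+\sqrt{2x+t^2}$ solves $v_t=vv_1$, so $t+y(x+t^2/2)$
  solves the KdV equation. This gives
  $yy_x+\frac1{12}\epsilon^2y_{xxx}=1$. Integrating, and using
  homogeneity, we obtain the Painlev\'e~I equation
  $\half y^2+\frac1{12}\epsilon^2y_{xx}=x$, as in \cite{IZ}. The numbers
  $Y_g=(-1)^{g-1}y_g$ therefore satisfy
  \[
    Y_1=\frac1{12},\qquad
    Y_{g+1}=\frac{25g^2-1}{12}\,Y_g+\frac12\sum_{a=1}^gY_aY_{g+1-a}.
  \]
  So $Y_{g+1}\ge2g^2Y_g>0$, and $|y_g|\ge C^{-g}(2g)!$ for some $C$.

  \step{4}
  The $k$th derivative of $v^j\circ\chi_s$ at $0$ is a polynomial in $s$
  of degree $k-1$, with leading coefficient $v^j_1(0)\chi_1^{(k)}(0)$.
  By Theorem~\ref{sharp}, $F^i_{2g}[v\circ\chi_s](0)$ is then a
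  polynomial in $s$ of degree $3g-1$, with leading coefficient
  \[
    (24c_if^i)^g\,(v^i_1)^{1-g}\,y_g ,
  \]
  evaluated at $x=0$. Let $R_g$ be the corresponding monic polynomial.
  By P\'olya's inequality, the set
  \[
    E_g(\delta)=\{s\in\R\mid|R_g(s)|\le\delta^{3g-1}\}
  \]
  has measure at most $4\delta$. Suppose that the upper limit in (2) is
  zero at $s$. Then, by Step 3, for every $\delta>0$ the point $s$ lies
  in $E_g(\delta)$ for all large $g$. The set of such $s$ has measure at
  most $4\delta$ for every $\delta$, and so has measure zero.
\end{proof}

\end{document}
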